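\documentclass[twoside,reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\DeclareMathOperator{\Real}{Re}

\begin{document}

\title[An explicit example on Lyapunov stability]{An explicit example on Lyapunov stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of H.M. Rodrigues and J. Sol\`a-Morales: the origin can be a globally asymptotically stable equilibrium of an equation $x'=F(x)$ in $\ell^2$, with $F$ continuously Fr\'echet differentiable, although $DF(0)$ has spectrum in $\Real(z)>0$. Like theirs, our example rests on the weighted shift of S. Kakutani. It is given by a closed formula, and its stability and global attractivity follow together from one linear differential inequality. The same inequality gives exponential decay, which those authors left as an open problem.
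\end{abstract}

\maketitle

\section{Introduction}

In \cite{RS1}, H.M. Rodrigues and J. Sol\`a-Morales constructed a $\mathcal{C}^1$ map of $\ell^2$ with an asymptotically stable fixed point at which the derivative has spectral radius greater than one. This answered a question of T. Gallay, B. Texier and K. Zumbrun \cite{GTZ}. In \cite{RS2} they obtained the same phenomenon for an Ordinary Differential Equation (ODE): there is a globally Lipschitz $\mathcal{C}^1$ vector field $F$ on $\ell^2$ for which the origin is globally asymptotically stable, while the spectrum of $DF(0)$ meets $\Real(z)>0$. Little more regularity can be asked for, since a remainder $F(x)-DF(0)x=O(|x|^{1+p})$ with $p>0$ forces instability. See J.L. Daleckii and M.G. Krein \cite[Theorem VII.2.3]{DK} and, for maps, D. Henry \cite[Theorem 5.1.5]{Henry}.

Our goal is a simpler proof of the result of \cite{RS2}. Let $|\cdot|$ be the norm of the real Hilbert space $\ell^2$, and let $d_n$ be the largest power of $2$ dividing $n$, so that $(d_n)_{n\ge1}=(1,2,1,4,1,2,1,8,\dots)$. The example is
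\begin{equation}\label{ode}
x_n'=-x_n+\frac{4}{d_n}\cdot\frac{x_{n+1}}{1+(d_n!\,|x|)^2},\qquad n\ge1.
\end{equation}

\begin{theo}\label{main}
The right-hand side of \eqref{ode} is a globally Lipschitz map $F:\ell^2\to\ell^2$, of class $\mathcal{C}^1$ in the Fr\'echet sense, with $F(0)=0$. The number $1/2$ is an eigenvalue of $DF(0)$. Nevertheless, the origin is stable in the sense of Lyapunov, and every solution tends to it as $t\to\infty$.

Moreover, for each $\theta\in(0,1)$ there is a constant $C_\theta$ such that all solutions satisfy
\begin{equation}\label{exp}
|x(t)|\le C_\theta\, e^{-\theta t/2}\max\{|x(0)|,|x(0)|^\theta\},\qquad t\ge0.
\end{equation}
\end{theo}

The first paragraph of the theorem contains the result of \cite{RS2}. The second concerns an open problem of that paper, namely whether its example, or a similar one, is exponentially stable. By \eqref{exp}, equation \eqref{ode} is exponentially stable in the sense adopted in \cite{RS1}: there is a $\mu>0$ such that, for every $\varepsilon>0$, all sufficiently small initial data give $|x(t)|\le\varepsilon e^{-\mu t}$ for $t\ge0$. The stricter notion corresponding to $\theta=1$ cannot hold in an example of this kind, as \'A. Garab, M. Pituk and C. P\"otzsche \cite{GPP} showed for maps (see Remark \ref{sharp}).

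Two ingredients are taken from earlier work. The first is S. Kakutani's weighted shift, which has positive spectral radius although arbitrarily small weights recur in it periodically (see Ch.E. Rickart \cite[p.~282]{Rickart}). The second is the idea, due to \cite{RS1,RS2}, of damping these weights according to the size of $|x|$.

The proof in \cite{RS2}, the only previous one known to us, switches weights off exactly on overlapping annuli, whose radii are defined recursively. Solutions are estimated on each annulus by Euler polygons and an expansion in products of jointly nilpotent operators. Stability, local attraction and global attraction are then proved in turn, by following the solution across the annuli. The regularity at the origin requires a separate lemma.

The idea here is that no weight has to vanish. It is enough that, for each power of two $m$, the couplings in the equations $n=m,2m,3m,\dots$ add up to a forcing term that is very small \emph{on the whole space}. The other couplings form blocks of length $m$, and the classical diagonal rescaling of a Jordan block makes them weaker than the term $-x$. This gives one estimate, valid for all solutions and all $t\ge0$, so that annuli, exit times and discretization are not needed. In addition, the nonlinearity is a sum of rescaled copies of one smooth map, and its regularity follows from the Weierstrass test. Finally, we run the shift backwards, so that an explicit eigenvector replaces the computation of the spectral radius.

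\section{Notation and the fundamental Lemma}

We write $x=(x_n)_{n\ge1}$ for the elements of $\ell^2$, $\langle\cdot,\cdot\rangle$ for the scalar product and $\|\cdot\|$ for the operator norm. Kakutani's shift will be used in the form
\[
(Wx)_n=\frac{4}{d_n}\,x_{n+1}.
\]
The product $d_1d_2\cdots d_n$ is the largest power of $2$ dividing $n!$. By Legendre's formula its exponent is $\lfloor n/2\rfloor+\lfloor n/4\rfloor+\cdots\le n$. Hence the sequence defined by $v_1=1$ and $v_{n+1}=\frac38 d_nv_n$ satisfies $0<v_{n+1}\le(3/4)^n$. Thus $v\in\ell^2\setminus\{0\}$, and by its definition
\begin{equation}\label{eigen}
Wv=\tfrac32\, v.
\end{equation}

All the stability properties will come from the following lemma.

\begin{lem}\label{fundamental}
Let $m\ge1$ be an integer and let $r>0$. Let $G:\ell^2\to\ell^2$ be a continuous map of the form $G(x)_n=a_n(x)x_{n+1}$, where for every $x\in\ell^2$
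\[
0\le a_n(x)\le4\ \text{ for all }n,\qquad a_n(x)\,|x|\le 4r\ \text{ if }m\text{ divides }n.
\]
Then every solution of $x'=-x+G(x)$ satisfies, for $t\ge0$,
\[
|x(t)|\le 8^m\bigl(e^{-t/2}|x(0)|+r\bigr).
\]
\end{lem}

\begin{proof}
Let $(p_n)_{n\ge1}$ be the block $1,8,\dots,8^{m-1}$ repeated periodically, and consider the norm $|x|_m=\bigl(\sum_n p_n^2x_n^2\bigr)^{1/2}$. Clearly
\begin{equation}\label{norms}
|x|\le|x|_m\le8^{m-1}|x|.
\end{equation}
Write $G(x)=u+w$, where $w$ collects the coordinates whose index is a multiple of $m$, and $u$ the others. If $m\nmid n$, then $p_na_n(x)\le4p_n=p_{n+1}/2$, and so $|u|_m\le\frac12|x|_m$. Also $|w|\le\sup_{m\mid n}a_n(x)\,|x|\le4r$, and so $|w|_m\le\frac12\,8^mr$. Therefore
\begin{equation}\label{key}
|G(x)|_m\le\tfrac12\bigl(|x|_m+8^mr\bigr)\qquad\text{for all }x\in\ell^2.
\end{equation}
By the variation of constants formula,
\[
|x(t)|_m\le y(t):=e^{-t}|x(0)|_m+\int_0^te^{-(t-s)}|G(x(s))|_m\,ds,
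\]
and \eqref{key} gives $y'=-y+|G(x)|_m\le-\frac12(y-8^mr)$. Thus $e^{t/2}(y(t)-8^mr)$ is nonincreasing, whence $y(t)\le e^{-t/2}|x(0)|_m+8^mr$. The claim follows from \eqref{norms}.
\end{proof}

\section{Construction of the example}

We now prove Theorem \ref{main}. The right-hand side of \eqref{ode} is $F(x)=-x+G(x)$, where
\[
G(x)_n=a_n(x)x_{n+1},\qquad a_n(x)=\frac{4}{d_n\bigl(1+(d_n!\,|x|)^2\bigr)}.
\]

We begin with the regularity. The map $\Phi(x)=x/(1+|x|^2)$ is smooth on $\ell^2$, with
\[
D\Phi(x)h=\frac{h}{1+|x|^2}-\frac{2\langle x,h\rangle\,x}{(1+|x|^2)^2}.
\]
In particular $|\Phi|\le1$, $\|D\Phi\|\le2$ and $D\Phi(0)=I$. For $d=1,2,4,\dots$ let $L_d$ be the operator of norm one given by $(L_dx)_n=x_{n+1}$ if $d_n=d$, and $(L_dx)_n=0$ otherwise. Then
\[
G(x)=\sum_{d=1,2,4,\dots}\frac4d\,L_d\,\frac{\Phi(d!\,x)}{d!}.
\]
The term of index $d$ and its derivative $\frac4dL_d\,D\Phi(d!\,x)$ are both bounded in norm by $8/d$, and these bounds have sum $16$. So the series and its differentiated series converge uniformly on $\ell^2$. It follows that $G$ is of class $\mathcal{C}^1$, with $\|DG\|\le16$ and $DG(0)=\sum_d\frac4dL_d=W$. Hence $F$ is $\mathcal{C}^1$ and globally Lipschitz, and the solutions of \eqref{ode} are unique and defined for all $t\in\mathbb{R}$. By \eqref{eigen}, $DF(0)v=-v+Wv=\frac12v$.

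We turn to the stability. Let $m$ be a power of $2$. If $m$ divides $n$, then $d_n\ge m$, and the inequality $s/(1+s^2)\le1$ gives $a_n(x)|x|\le4/d_n!\le4/m!$. So Lemma \ref{fundamental} applies with $r=1/m!$, and every solution satisfies
\begin{equation}\label{estimate}
|x(t)|\le8^m\Bigl(e^{-t/2}|x(0)|+\frac1{m!}\Bigr)\qquad\text{for all }t\ge0\text{ and }m=1,2,4,\dots
\end{equation}
Given $\varepsilon>0$, choose such an $m$ with $2\cdot8^m/m!<\varepsilon$. Then $|x(t)|<\varepsilon$ whenever $e^{-t/2}|x(0)|\le1/m!$. If $|x(0)|\le1/m!$, this holds for all $t\ge0$, so the origin is stable. For arbitrary $x(0)$ it holds for all large $t$, so $x(t)\to0$. This proves the first part of Theorem \ref{main}, and with it the result of \cite{RS2}.

To obtain the additional bound \eqref{exp}, we let $m$ depend on $t$. We may suppose that $\rho=e^{-t/2}|x(0)|$ is positive. Let $m$ be the least power of $2$ with $1/m!\le\rho$, so that $|x(t)|\le2\cdot8^m\rho$ by \eqref{estimate}. If $m=1$, this reads $|x(t)|\le16\rho$. Otherwise $m=2j$ with $\rho<1/j!$, and
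\[
|x(t)|\le2\cdot64^{j}\rho^{1-\theta}\rho^\theta\le C_\theta\,\rho^\theta,\qquad C_\theta:=\sup_{i\ge1}\frac{2\cdot64^i}{(i!)^{1-\theta}}<\infty.
\]
Since $C_\theta\ge16$, inequality \eqref{exp} holds in both cases. \qed

\medskip

We close with three remarks, which are not needed for the proof.

\begin{rem}\label{sharp}
One cannot take $\theta=1$, in this or any other example. Suppose that $|x(t)|\le C|x(0)|$ for all $t\ge0$ and all small $x(0)$. Differentiating the flow at the origin gives $\|e^{tDF(0)}\|\le C$ for all $t\ge0$, and then $DF(0)$ has no spectrum in $\Real(z)>0$.
\end{rem}

\begin{rem}
The argument also covers the very linear parts used in \cite{RS2}. With $d_n=2^{\kappa(n)}$ and $(e_n)$ the canonical basis, these are $-\gamma I+V$, where $Ve_n=K^{1-\kappa(n)}e_{n+1}$, $K>1$ and $0<\gamma<1$. Take $F(x)=-\gamma x+\widetilde G(x)$, with
\[
\widetilde G(x)_1=0,\qquad \widetilde G(x)_{n+1}=\frac{K^{1-\kappa(n)}\,x_n}{1+(d_n!\,|x|)^2}.
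\]
The regularity follows as above, because $\sum_{k\ge0}K^{1-k}<\infty$. Each $\lambda\in(\gamma,1)$ is an eigenvalue of $V^*$, with eigenvector $v_{n+1}=\lambda^nK^{\kappa(1)+\dots+\kappa(n)-n}\le\lambda^n$, $n\ge0$, and so $\lambda-\gamma$ lies in the spectrum of $DF(0)$. In the proof of Lemma \ref{fundamental}, use the block $b^{m-1},\dots,b,1$ with $b=2K/\gamma$. For $m$ a power of $2$, \eqref{key} becomes $|\widetilde G(x)|_m\le\frac\gamma2(|x|_m+b^m/m!)$, and \eqref{estimate} becomes $|x(t)|\le b^m(e^{-\gamma t/2}|x(0)|+1/m!)$.
\end{rem}

\begin{rem}
The map $G$ is itself a discrete example of the kind found in \cite{RS1}. Indeed, $DG(0)$ has the eigenvalue $3/2$, while iteration of \eqref{key} gives $|G^k(x)|\le8^m(2^{-k}|x|+1/m!)$ for all $k\ge0$ and $m=1,2,4,\dots$ Global asymptotic stability and exponential decay follow just as they did from \eqref{estimate}.
\end{rem}

\begin{thebibliography}{9}

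\bibitem{DK} J.L. Daleckii and M.G. Krein, \emph{Stability of Solutions of Differential Equations in Banach Space}, Transl. Math. Monogr. 43, Amer. Math. Soc., Providence, 1974.

\bibitem{GTZ} T. Gallay, B. Texier and K. Zumbrun, \emph{On nonlinear stabilization of linearly unstable maps}, J. Nonlinear Sci. 27 (2017), 1641--1666. arXiv:1606.07573.

\bibitem{GPP} \'A. Garab, M. Pituk and C. P\"otzsche, \emph{Linearized stability in the context of an example by Rodrigues and Sol\`a-Morales}, J. Differential Equations 269 (2020), 9838--9845.

\bibitem{Henry} D. Henry, \emph{Geometric Theory of Semilinear Parabolic Equations}, Lecture Notes in Math. 840, Springer, Berlin, 1981.

\bibitem{Rickart} Ch.E. Rickart, \emph{General Theory of Banach Algebras}, Van Nostrand, Princeton, 1960.

\bibitem{RS1} H.M. Rodrigues and J. Sol\`a-Morales, \emph{An example on Lyapunov stability and linearization}, J. Differential Equations 269 (2020), 1349--1359. arXiv:1902.02111.

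\bibitem{RS2} H.M. Rodrigues and J. Sol\`a-Morales, \emph{A new example on Lyapunov stability}, J. Dynam. Differential Equations 36 (2024), Suppl. 1. arXiv:2011.02936.

\end{thebibliography}

\end{document}
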